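\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ch}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of wellposedness of obstacle problems\\
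for fully nonlinear path-dependent PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ekren's theorem that the obstacle problem for a
path-dependent Bellman equation satisfies the comparison principle, and that
its only viscosity solution is the value functional of a controlled reflected
BSDE. Comparison is reduced to the finite-dimensional Crandall--Ishii lemma by
means of one explicit supermartingale with compact sublevel sets, and of a
doubling of variables that penalizes only the endpoints of the paths. The
argument needs neither convexity nor uniform ellipticity of the generator, and
it applies to semicontinuous sub- and supersolutions.
\end{abstract}

\section{Introduction}

El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{EKPPQ} showed that
reflected backward stochastic differential equations (RBSDEs) with Markovian
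data represent the viscosity solutions of parabolic obstacle problems. When the
data depend on the whole trajectory, Dupire's calculus \cite{Dupire} leads
instead to path-dependent PDEs (PPDEs), whose viscosity solutions were defined
in \cite{EKTZ,ETZ1,ETZ2}. In \cite{Ekren}, Ekren established the wellposedness
of the fully nonlinear obstacle problem in this framework. The central result
there is the comparison principle \cite[Theorem 7.2]{Ekren}. Its proof starts
from a partial comparison, based on optimal stopping under nonlinear
expectation \cite{ETZ0}. It then constructs piecewise smooth sub- and
supersolutions, which requires freezing the data along hitting times,
penalization, local times, and interior regularity for uniformly parabolic
Bellman equations.

Other proofs of comparison have since been found for equations without
obstacle. Ren, Touzi and Zhang \cite{RTZ} regularize by a sup-convolution. They
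allow degenerate generators, but need uniform continuity for an $L^p$ distance
between paths, which is more than is assumed in \cite{Ekren}. The papers
\cite{EZ,RR} modify the notion of solution. The works closest to ours are those
of Zhou \cite{Zhou} and Tang and Zhou \cite{TZ}, who double the variables under
the uniform norm. They use a smooth gauge function, the Borwein--Preiss
variational principle and a path-dependent version of the Crandall--Ishii
lemma, and the functionals compared in \cite{TZ} are continuous and locally
Lipschitz in the path. The same gauge function is used in \cite{CGRR}.

The purpose of this article is to prove Ekren's theorem without any of these
tools. Two observations suffice. First, a weighted sum of fourth powers of the
dyadic increments of the path, suitably compensated, is a supermartingale under
all the measures that enter the definition of viscosity solutions. Penalizing
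by it makes suprema attained. Since test functionals only have to be tangent in
mean, this penalty is never differentiated and leaves no trace in the equation.
Second, when doubling the variables we do not penalize the distance between the
two paths. We constrain it to be at most $\eta$, and we penalize only the
distance between their endpoints. At a maximum point the endpoints are much
closer than $\eta$, so the two paths can be continued independently without
violating the constraint. The viscosity property involves nothing but such
continuations, and what remains is a problem in $\R^{1+d}$. Apart from It\^o's
formula and the Arzel\`a--Ascoli theorem, the only result quoted in the proof
of comparison is the Crandall--Ishii lemma \cite{CIL}, the usual tool for the
Markovian case.

Several ingredients have antecedents. Penalization by a Lyapunov function with
compact sublevel sets is a familiar device; see \cite{FK}, and \cite{EHLT} for
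a recent use on a space of measures. Compact sets of Lipschitz or H\"older
paths are built into the definitions of solution in \cite{Luk,TZh}, and our
dyadic sum comes from the proof of Kolmogorov's continuity criterion.
Maximizing over all but finitely many variables before applying a
finite-dimensional maximum principle goes back to Lions \cite{Lions}, and is
used for PPDEs in \cite{Zhou}. To our knowledge, the two observations above
have not been used for PPDEs before.

Section 2 fixes the notations and the assumptions, and Section 3 presents the
value functional. Section 4 recalls the definition of viscosity solutions and
states the existence result. Section 5 contains the whole proof of comparison,
and relies only on Section 2 and Definition \ref{defn-visc}. The existence
result follows from the usual dynamic programming argument, which we carry out
in the Appendix so that no result of \cite{Ekren} is assumed.

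\section{Notations}

The setting is that of \cite{Ekren}. Let $T>0$, and let
$\Omega:=\{\omega\in C([0,T],\R^d):\omega_0=0\}$ carry the uniform norm
$\|\cdot\|$. The space $\Sym^d$ of symmetric matrices carries the Euclidean
norm associated with $A:B:=\operatorname{tr}(AB)$. The space of stopped paths
and its metric are
\[
\Lambda:=\{(t,\omega)\in[0,T]\times\Omega:\ \omega=\omega_{\cdot\wedge t}\},
\qquad
d_\infty(\theta,\theta'):=|t-t'|+\|\omega-\omega'\|.
\]
Here and below $\theta=(t,\omega)$, $\theta'=(t',\omega')$,
$\hat\theta=(\hat t,\hat\omega)$, and so on. We call $\theta'$ an
\emph{extension} of $\theta$, and write $\theta'\succeq\theta$, if $t'\ge t$
and $\omega'=\omega$ on $[0,t]$. The extensions of $\theta$ form a closed set.
The \emph{endpoint} of $\theta$ is
\[
\pi(\theta):=(t,\omega_t)\in\R^{1+d},
\]
and the map $\pi$ is continuous.

Following \cite{Ekren}, let $\underline\cU$ consist of the functionals
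$u:\Lambda\to\R$ that are bounded above, satisfy $u(\theta')\to u(\theta)$ as
$\theta'\to\theta$ with $\theta'\succeq\theta$, and admit a modulus of
continuity $\rho$ such that
\begin{equation}\label{onesided}
u(\theta)-u(\theta')\le\rho(d_\infty(\theta,\theta'))\quad\text{if }t\le t'.
\end{equation}
Set $\overline\cU:=-\underline\cU$.

\begin{rem}\label{rem-usc}
Every $u\in\underline\cU$ is upper semicontinuous. Indeed, let
$\theta_j=(t_j,\omega^j)\to\theta$. If $t_j\le t$, then
$u(\theta_j)\le u(\theta)+o(1)$ by \eqref{onesided}. If $t_j>t$, the points
$\tilde\theta_j:=(t_j,\omega^j+(\omega-\omega^j)_{\cdot\wedge t})$ extend
$\theta$ and converge to it, and \eqref{onesided} gives
$u(\theta_j)\le u(\tilde\theta_j)+o(1)=u(\theta)+o(1)$.
\end{rem}

\subsection{Shifted spaces and measures}

On $\Omega^t:=\{\tilde\omega\in C([t,T],\R^d):\tilde\omega_t=0\}$ we have the
canonical process $B^t$, its filtration $(\cF^t_s)$, the set $\cT^t$ of its
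stopping times with values in $[t,T]$, the Wiener measure $\PP^t_0$, and the
space $\Lambda^t$ of stopped paths. For $\theta\in\Lambda$ and
$\tilde\omega\in\Omega^t$, the path $\omega\otimes_t\tilde\omega$ equals
$\omega$ on $[0,t]$ and $\omega_t+\tilde\omega$ on $[t,T]$. A functional $u$ on
$\Lambda$ induces the process
\[
u^\theta_s:=u\big(s,(\omega\otimes_tB^t)_{\cdot\wedge s}\big),\qquad s\in[t,T].
\]
The set $\cH^t\subset\cT^t$ consists of the times
$\inf\{s\ge t:B^t_s\notin O\}\wedge t_1$, where $t<t_1\le T$ and $O$ is an open
convex neighborhood of $0$ in $\R^d$.

For $L\ge0$, let $\cP^t_L$ be the set of probability measures on $\Omega^t$
under which, possibly on an enlarged space,
\begin{equation}\label{PL}
dB^t_s=\alpha_s\,ds+dM_s,\qquad d\langle M\rangle_s=\beta_s^2\,ds,\qquad
|\alpha|\le L,\quad |\beta|^2\le 2L,
\end{equation}
where $M$ is a continuous martingale and $\beta$ takes values in $\Sym^d$. The
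class $C^{1,2}_b(\Lambda^t)$ consists of the bounded continuous functionals
$\varphi$ with bounded continuous derivatives $\partial_t\varphi$,
$\partial_\omega\varphi$, $\partial_{\omega\omega}\varphi$, these being
characterized by
\[
d\varphi_s=\partial_t\varphi_s\,ds+\partial_\omega\varphi_s\cdot dB^t_s
+\tfrac12\partial_{\omega\omega}\varphi_s:d\langle B^t\rangle_s,
\qquad\PP\text{-a.s. for all }\PP\in\textstyle\bigcup_L\cP^t_L .
\]

\subsection{The generator}

The data are a terminal condition $\xi:\Omega\to\R$, an obstacle
$h:\Lambda\to\R$, a measurable space $\cK$ of controls, and measurable maps
$\sigma:\cK\to\Sym^d$ and $F:\Lambda\times\R\times\R^d\times\cK\to\R$. They
define the generator
\begin{equation}\label{G}
G(\theta,y,z,\gamma):=\sup_{k\in\cK}
\Big[\tfrac12\sigma(k)^2:\gamma+F(\theta,y,\sigma(k)z,k)\Big].
\end{equation}

\begin{assum}\label{assum-data}
For some constants $L_0,M_0$ and some modulus of continuity $\rho_0$:

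(i) $|\xi|$, $|h|$ and $|F(\cdot,0,0,\cdot)|$ are at most $M_0$,
$|\sigma|^2\le2L_0$, and $\xi\ge h(T,\cdot)$;

(ii) $\xi$, $h$ and all the maps $F(\cdot,y,z,k)$ admit the modulus $\rho_0$;

(iii) all the maps $F(\theta,\cdot,\cdot,k)$ are $L_0$-Lipschitz.
\end{assum}

These are the hypotheses of the wellposedness theorem of \cite{Ekren}, except
that we do not ask $\sigma$ to be uniformly positive definite, nor $\rho_0$ to
have polynomial growth. They imply the next assumption, which is all we need
for comparison, and in which $G$ need not have the form \eqref{G}.

\begin{assum}\label{assum-G}
The maps $h$ and $G$ are continuous, $G$ is nondecreasing in $\gamma$, and
\[
|G(\theta,y,z,\gamma)-G(\theta',y',z,\gamma)|
\le\rho_0(d_\infty(\theta,\theta'))+L_0|y-y'|.
\]
\end{assum}

\section{The value functional}

Let Assumption \ref{assum-data} hold, and let $\cK^t$ be the set of
$\cK$-valued progressively measurable processes on $\Omega^t$. Given
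$\theta\in\Lambda$ and $k\in\cK^t$, we work under $\PP^t_0$ with the augmented
filtration, and set
\[
X_r:=\int_t^r\sigma(k_q)\,dB^t_q,\qquad
\Theta_r:=\big(r,(\omega\otimes_tX)_{\cdot\wedge r}\big)\in\Lambda .
\]
Consider the RBSDE
\begin{equation}\label{RBSDE}
\begin{gathered}
dY_r=-F(\Theta_r,Y_r,Z_r,k_r)\,dr+Z_r\cdot dB^t_r-dK_r,\\
Y_r\ge h(\Theta_r),\qquad (Y_r-h(\Theta_r))\,dK_r=0,
\end{gathered}
\end{equation}
where $K$ is continuous and nondecreasing, with $K_t=0$. Let $Y^{\theta,k}$ be
its solution on $[t,T]$ with terminal value $\xi(\omega\otimes_tX)$. The value
functional of \cite{Ekren} is
\[
u^0(\theta):=\sup_{k\in\cK^t}Y^{\theta,k}_t .
\]
By construction, $u^0\ge h$ and $u^0(T,\cdot)=\xi$.

\begin{prop}\label{prop-value}
The functional $u^0$ is bounded and uniformly continuous. For $s\in[t,T]$, let
$(\bar Y^k,\bar Z^k,\bar K^k)$ solve \eqref{RBSDE} on $[t,s]$ with terminal
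value $u^0(\Theta_s)$. Then
\begin{equation}\label{DPP}
u^0(\theta)=\sup_{k\in\cK^t}\bar Y^k_t ,
\end{equation}
and there is a modulus $\rho_1$, depending only on the data, such that
\begin{equation}\label{close}
\sup_{t\le r\le s}|\bar Y^k_r-u^0(\Theta_r)|\le\rho_1(s-t)\quad\text{a.s.}
\end{equation}
\end{prop}

The proof is given in Appendix \ref{app-value}.

\section{Viscosity solutions of the obstacle problem}

The equation under study is
\begin{equation}\label{PPDE}
\min\big\{-\partial_tu-G(\cdot,u,\partial_\omega u,\partial_{\omega\omega}u);\
u-h\big\}=0\quad\text{for }t<T .
\end{equation}
Let $t<T$, and let $u:\Lambda\to\R$ be Borel and bounded above. The set of test
functionals $\underline\cA^Lu(\theta)$ consists of those
$\varphi\in C^{1,2}_b(\Lambda^t)$ such that $\varphi_t=u(\theta)$ and, for some
$\ch\in\cH^t$,
\begin{equation}\label{test}
\E^\PP\big[(\varphi-u^\theta)_{\tau\wedge\ch}\big]\ge0
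\quad\text{for all }\tau\in\cT^t\text{ and }\PP\in\cP^t_L .
\end{equation}
Since $\tau=t$ gives equality, \eqref{test} says that the infimum over
$(\tau,\PP)$ vanishes, which is how the condition is written in \cite{Ekren}.
For $v$ Borel and bounded below, set
$\overline\cA^Lv(\theta):=-\underline\cA^L(-v)(\theta)$. Finally, let
\[
\cL^\theta\varphi:=-\partial_t\varphi_t
-G(\theta,\varphi_t,\partial_\omega\varphi_t,\partial_{\omega\omega}\varphi_t).
\]

\begin{defn}\label{defn-visc}
(i) $u$ is a viscosity $L$-subsolution of \eqref{PPDE} if
$\min\{\cL^\theta\varphi;(u-h)(\theta)\}\le0$ whenever $t<T$ and
$\varphi\in\underline\cA^Lu(\theta)$.

(ii) $v$ is a viscosity $L$-supersolution of \eqref{PPDE} if
$\min\{\cL^\theta\varphi;(v-h)(\theta)\}\ge0$ whenever $t<T$ and
$\varphi\in\overline\cA^Lv(\theta)$.

(iii) We omit $L$ when the property holds for some $L\ge0$. A viscosity
solution is a functional that has both properties.
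\end{defn}

The sets of test functionals shrink as $L$ grows, so (i) and (ii) persist when
$L$ is increased.

\begin{thm}\label{thm-existence}
Under Assumption \ref{assum-data}, $u^0$ is a viscosity solution of
\eqref{PPDE}.
\end{thm}

The proof is given in Appendix \ref{app-existence}.

\section{Comparison}

\subsection{A supermartingale with compact sublevel sets}

\begin{lem}\label{lem-Psi}
Let $L\ge0$, $\eps>0$, and $\theta_0\in\Lambda$ with $t_0<T$. There exists
$\Psi:\Lambda\to[0,\infty]$ with $\Psi(\theta_0)\le\eps$ such that:

(i) the set $\{\Psi\le R\}$ is compact for every $R<\infty$;

(ii) $\E^\PP[\Psi^\theta_\tau]\le\Psi(\theta)$ for all $\theta\in\Lambda$,
$\tau\in\cT^t$ and $\PP\in\cP^t_L$.
\end{lem}

\begin{proof}
Let $\cD_m$ be the subdivision of $[t_0,T]$ into $2^m$ intervals of equal
length. For an interval $I=[a,b]$, set
\[
q_I(\theta):=|\omega_b-\omega_a|^2+7L\operatorname{Leb}(I\cap[t,T]),
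\]
where we recall that $\omega$ is stopped at $t$. For a constant $c>0$, define
\[
\Psi(\theta):=c\,e^{-2Lt}\sum_{m\ge0}2^{m/2}\sum_{I\in\cD_m}q_I(\theta)^2
\quad\text{if }\theta\succeq\theta_0,
\qquad\Psi(\theta):=\infty\quad\text{otherwise}.
\]
At $\theta_0$ the double sum equals $49L^2(T-t_0)^2\sum_m2^{-m/2}<\infty$, so
we can choose $c$ such that $\Psi(\theta_0)\le\eps$.

(i) Each $q_I$ is continuous, so $\Psi$ is lower semicontinuous and
$\{\Psi\le R\}$ is closed. A path $\omega$ in this set is prescribed on
$[0,t_0]$, and its increment over any $I\in\cD_m$ has norm at most $C2^{-m/8}$,
where $C:=(Re^{2LT}/c)^{1/4}$. Let $r,r'\in[t_0,T]$ satisfy
$|r-r'|\le2^{-m}(T-t_0)$. Approximating $r$ and $r'$ from the left by
subdivision points of $\cD_m,\cD_{m+1},\dots$, we get
$|\omega_r-\omega_{r'}|\le2C\sum_{i\ge m}2^{-i/8}$. The Arzel\`a--Ascoli
theorem now gives compactness.

(ii) We may assume that $\theta\succeq\theta_0$. Fix $I=[a,b]$, and write
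\[
q_s:=(q_I)^\theta_s,\qquad
x_s:=(\omega\otimes_tB^t)_{s\wedge b}-(\omega\otimes_tB^t)_{s\wedge a}.
\]
The process $q$ moves only on $I\cap[t,T]$, where by \eqref{PL}
\[
dq=(2x\cdot\alpha+|\beta|^2-7L)\,ds+2x\cdot dM .
\]
Since $|x|^2\le q$ and $2|x|\le1+q$, the drift of $q^2$ on this interval is
\[
2q\,(2x\cdot\alpha+|\beta|^2-7L)+4|\beta x|^2\le2q\,(Lq-4L)+8Lq=2Lq^2 .
\]
Thus $e^{-2Ls}q_s^2$ is a nonnegative local supermartingale, and Fatou's lemma
gives $\E^\PP[e^{-2L\tau}q_\tau^2]\le e^{-2Lt}q_t^2$. It remains to sum these
inequalities with the weights $c\,2^{m/2}$.
\end{proof}

The next lemma shows that $\Psi$ can be used as a penalty at no cost.

\begin{lem}\label{lem-test}
Let $\Psi$ be as in Lemma \ref{lem-Psi}, let $\theta\in\Lambda$ with $t<T$, and
let $\phi\in C^2_b([0,T]\times\R^d)$. If $u$ is a viscosity $L$-subsolution,
and $u-\Psi\le\phi\circ\pi$ at all extensions of $\theta$ near $\theta$, with
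equality at $\theta$, then
\[
\min\big\{-\partial_t\phi-G(\theta,u(\theta),\partial_x\phi,\partial_{xx}\phi);\
(u-h)(\theta)\big\}\le0,
\]
the derivatives being taken at $\pi(\theta)$. The opposite inequality holds for
a viscosity $L$-supersolution $v$ if $v+\Psi\ge\phi\circ\pi$ at all extensions
of $\theta$ near $\theta$, with equality at $\theta$.
\end{lem}

\begin{proof}
Equality at $\theta$ forces $\Psi(\theta)<\infty$. By It\^o's formula,
$\varphi_s:=\phi(s,\omega_t+B^t_s)+\Psi(\theta)$ belongs to
$C^{1,2}_b(\Lambda^t)$, and its derivatives are those of $\phi$. We have
$\varphi_t=u(\theta)$, and $\varphi-u^\theta\ge\Psi(\theta)-\Psi^\theta$ on
$[t,\ch]$ for a small enough $\ch\in\cH^t$. Hence \eqref{test} follows from
Lemma \ref{lem-Psi}(ii), and $\varphi\in\underline\cA^Lu(\theta)$. In the same
way, $\phi(s,\omega_t+B^t_s)-\Psi(\theta)$ defines an element of
$\overline\cA^Lv(\theta)$.
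\end{proof}

\subsection{The comparison principle}

We use the Crandall--Ishii lemma in the following form.

\begin{lem}[{\cite[Theorem 3.2]{CIL}}]\label{lem-CI}
Let $f,-g:\R^m\to[-\infty,\infty)$ be upper semicontinuous, let $n>0$, and
suppose that $f(p)-g(p')-\frac n2|p-p'|^2$ has a finite local maximum at
$(\hat p,\hat p')$. Then there exist matrices $\Gamma\le\Gamma'$ in $\Sym^m$,
points $p_j,p_j'$ and functions $\phi_j,\phi_j'\in C^2_b(\R^m)$ such that
$f\le\phi_j$ near $p_j$ with equality at $p_j$, $g\ge\phi'_j$ near $p'_j$ with
equality at $p'_j$, and, as $j\to\infty$,
\begin{align*}
\big(p_j,f(p_j),D\phi_j(p_j),D^2\phi_j(p_j)\big)
&\to\big(\hat p,f(\hat p),n(\hat p-\hat p'),\Gamma\big),\\
\big(p'_j,g(p'_j),D\phi'_j(p'_j),D^2\phi'_j(p'_j)\big)
&\to\big(\hat p',g(\hat p'),n(\hat p-\hat p'),\Gamma'\big).
\end{align*}
\end{lem}

The statement in \cite{CIL} is for real-valued functions. To allow infinite
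values, apply it to $f\vee(f(\hat p)-1)$ and $g\wedge(g(\hat p')+1)$. The local
maximum is preserved by semicontinuity, and the truncations are inactive at
$p_j$ and $p'_j$ for large $j$.

\begin{thm}\label{thm-comparison}
Let Assumption \ref{assum-G} hold. Let $u$ be a viscosity subsolution and $v$ a
viscosity supersolution of \eqref{PPDE}, with $u$ and $-v$ upper semicontinuous
and bounded above. If $u(T,\cdot)\le v(T,\cdot)$, then $u\le v$ on $\Lambda$.
\end{thm}

\begin{proof}
\emph{Step 1: Penalization.}
Suppose that the conclusion fails, and set
\[
\lambda:=2L_0+1,\qquad
\kappa:=\tfrac12\sup_{\theta\in\Lambda}e^{\lambda t}(u-v)(\theta)\in(0,\infty),
\qquad\chi(t):=\kappa e^{-\lambda t}.
\]
Then $u-v\le2\chi$ on $\Lambda$, while $(u-v)(\theta_0)>\chi(t_0)$ for some
$\theta_0$, necessarily with $t_0<T$. Fix an $L$ that serves for both $u$ and
$v$. Take $\Psi$ from Lemma \ref{lem-Psi}, with $\eps$ so small that
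\[
U:=u-\chi-\Psi\qquad\text{and}\qquad V:=v+\Psi
\]
satisfy $U(\theta_0)>V(\theta_0)$. The functionals $U$ and $-V$ are upper
semicontinuous and bounded above, and their superlevel sets are compact.

\medskip
\emph{Step 2: Doubling of variables under a constraint.}
For $\eta>0$ and $n\ge1$, we maximize
\[
\Phi(\theta,\theta'):=U(\theta)-V(\theta')-\frac n2|\pi(\theta)-\pi(\theta')|^2
\quad\text{over}\quad
\Delta:=\{(\theta,\theta')\in\Lambda^2:\|\omega-\omega'\|\le\eta\}.
\]
The set $\Delta$ is closed, and $\Phi(\theta_0,\theta_0)>0$. Let
$R:=\sup u-\inf v$. Wherever $\Phi\ge0$, both $\theta$ and $\theta'$ lie in the
compact set $\Sigma:=\{\Psi\le R\}$, and
$|\pi(\theta)-\pi(\theta')|^2\le2R/n$. Hence there is a maximum point
$(\hat\theta,\hat\theta')\in\Sigma^2$. The paths in $\Sigma$ have a common
modulus of continuity $\rho_\Sigma$. As $\hat\omega$ and $\hat\omega'$ are
stopped at $\hat t$ and $\hat t'$,
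\[
|\hat\omega_r-\hat\omega'_r|
\le|\hat\omega_{\hat t}-\hat\omega'_{\hat t'}|+\rho_\Sigma(|\hat t-\hat t'|)
\quad\text{for }r\ge\hat t\wedge\hat t'.
\]
For each $\eta$ we can therefore fix $n$ so large that
\begin{equation}\label{slack}
|\hat t-\hat t'|\le\eta\qquad\text{and}\qquad
|\hat\omega_r-\hat\omega'_r|\le\eta/3\quad\text{for }r\ge\hat t\wedge\hat t'.
\end{equation}

We now choose $\eta$. Since $d_\infty(\hat\theta,\hat\theta')\le2\eta$, the two
points converge to a common limit $\theta^*\in\Sigma$ along some sequence
$\eta\to0$. From $\Phi(\hat\theta,\hat\theta')>0$ and semicontinuity we obtain
\[
u(\hat\theta)-v(\hat\theta')\ge\chi(T)>0,\qquad
\limsup\big(u(\hat\theta)-v(\hat\theta')\big)\le(u-v)(\theta^*)\le2\chi(t^*).
\]
In particular $t^*<T$. As $h$ is continuous and $\lambda>2L_0$, we can fix
$\eta$ such that $\hat t,\hat t'<T$ and
\begin{gather}
(u-h)(\hat\theta)>(v-h)(\hat\theta'),\label{gap-h}\\
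\lambda\chi(\hat t)>\rho_0(2\eta)+L_0|u(\hat\theta)-v(\hat\theta')|.\label{gap-G}
\end{gather}

\medskip
\emph{Step 3: Reduction to finite dimension.}
Consider the closed sets
\[
N:=\{\theta\succeq\hat\theta:\|\omega-\hat\omega\|\le\eta/3\},\qquad
N':=\{\theta'\succeq\hat\theta':\|\omega'-\hat\omega'\|\le\eta/3\}.
\]
The key point is that $N\times N'\subset\Delta$. Indeed, for
$r\le\hat t\wedge\hat t'$ we have
$\omega_r-\omega'_r=\hat\omega_r-\hat\omega'_r$, and for larger $r$ we have
$|\omega_r-\omega'_r|\le\eta$ by \eqref{slack} and the triangle inequality. For
$p\in\R^{1+d}$, set
\[
f(p):=\sup\{U(\theta):\theta\in N,\ \pi(\theta)=p\},\qquad
g(p):=\inf\{V(\theta'):\theta'\in N',\ \pi(\theta')=p\},
\]
with $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. By Step 1 these
extrema are attained when they are finite. So
$\{f\ge c\}=\pi(N\cap\{U\ge c\})$ is compact for every $c\in\R$, and $f$ is
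upper semicontinuous. The same holds for $-g$.

Let $\hat p:=\pi(\hat\theta)$ and $\hat p':=\pi(\hat\theta')$. The only
extension of $\hat\theta$ with time $\hat t$ is $\hat\theta$ itself, so
$f(\hat p)=U(\hat\theta)$, and likewise $g(\hat p')=V(\hat\theta')$. Since
$N\times N'\subset\Delta$, the function $f(p)-g(p')-\frac n2|p-p'|^2$ is
maximal at $(\hat p,\hat p')$, and Lemma \ref{lem-CI} applies. Write
$n(\hat p-\hat p')=(a,z)\in\R\times\R^d$, and let $\gamma\le\gamma'$ be the
$d\times d$ blocks of $\Gamma\le\Gamma'$ that correspond to the space variable.

\medskip
\emph{Step 4: The viscosity inequalities.}
Choose $\theta_j\in N$ with $\pi(\theta_j)=p_j$ and $U(\theta_j)=f(p_j)$. Since
$U(\theta_j)\to U(\hat\theta)$, these points stay in a compact set. Any limit
point extends $\hat\theta$ and has time $\hat t$, so $\theta_j\to\hat\theta$.
Moreover $u(\theta_j)\to u(\hat\theta)$: the upper limit is at most
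$u(\hat\theta)$ because $u$ is upper semicontinuous, and the lower limit is at
least $u(\hat\theta)$ because $u(\theta_j)=(U+\chi+\Psi)(\theta_j)$ and $\Psi$
is lower semicontinuous.

For large $j$, every extension $\theta$ of $\theta_j$ near $\theta_j$ belongs
to $N$, and so satisfies
\[
U(\theta)\le f(\pi(\theta))\le\phi_j(\pi(\theta)),
\]
with equality at $\theta_j$. We apply Lemma \ref{lem-test} at $\theta_j$ with
$\phi=\phi_j+\chi$, and let $j\to\infty$. Together with the symmetric argument
for $v$, with $\phi=\phi'_j$, this yields
\begin{align*}
\min\big\{\lambda\chi(\hat t)-a-G(\hat\theta,u(\hat\theta),z,\gamma);\
(u-h)(\hat\theta)\big\}&\le0,\\
\min\big\{-a-G(\hat\theta',v(\hat\theta'),z,\gamma');\
(v-h)(\hat\theta')\big\}&\ge0.
\end{align*}
By the second line and \eqref{gap-h}, $(u-h)(\hat\theta)>0$. Hence the first
entry of the first line is nonpositive. Using $\gamma\le\gamma'$ and Assumption
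\ref{assum-G}, we conclude that
\[
\lambda\chi(\hat t)
\le G(\hat\theta,u(\hat\theta),z,\gamma)-G(\hat\theta',v(\hat\theta'),z,\gamma')
\le\rho_0(2\eta)+L_0|u(\hat\theta)-v(\hat\theta')|,
\]
which contradicts \eqref{gap-G}.
\end{proof}

The main theorem of \cite{Ekren} follows.

\begin{cor}
Let Assumption \ref{assum-data} hold. If $u^1\in\underline\cU$ is a viscosity
subsolution and $u^2\in\overline\cU$ a viscosity supersolution of \eqref{PPDE}
with $u^1(T,\cdot)\le\xi\le u^2(T,\cdot)$, then $u^1\le u^2$ on $\Lambda$.
Moreover, $u^0$ is the unique viscosity solution of \eqref{PPDE} in
$\underline\cU\cap\overline\cU$ with terminal value $\xi$.
\end{cor}

\begin{proof}
Comparison, and with it uniqueness, follows from Remark \ref{rem-usc} and
Theorem \ref{thm-comparison}. The functional $u^0$ belongs to
$\underline\cU\cap\overline\cU$ by Proposition \ref{prop-value}, and it is a
solution by Theorem \ref{thm-existence}.
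\end{proof}

\appendix
\section{Appendix}

We follow the classical dynamic programming method, as do \cite{ETZ1,Ekren}.
Assumption \ref{assum-data} is in force, and $C$ denotes constants that depend
only on $d,T,L_0,M_0$.

We quote the following from \cite[Theorems 5.2 and 4.1]{EKPPQ}. In a Brownian
filtration, take a bounded terminal value, a progressively measurable driver
that is Lipschitz in $(y,z)$ and bounded at $(0,0)$, and a bounded continuous
adapted obstacle that ends below the terminal value. Then the RBSDE has a
unique square integrable solution, and $Y$ is nondecreasing in each of these
three data. As a consequence,
\begin{equation}\label{stab}
\text{if the three data change by at most $\eps$, then $Y$ changes by at most $C\eps$.}
\end{equation}
Indeed, $Y_r+\eps e^{(L_0+1)(T-r)}$ solves an RBSDE whose three data exceed
those of $Y$ by at least $\eps$.

For a progressively measurable $\R^d$-valued process $b$ with $|b|\le L_0$, let
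$\Q^b$ be the Girsanov measure under which $B^t-\int_t^\cdot b_r\,dr$ is a
Brownian motion. The law of $X$ under $\Q^b$ belongs to $\cP^t_{L_1}$, where
$L_1:=L_0+L_0\sqrt{2L_0}$. The Burkholder--Davis--Gundy and Markov inequalities
for fourth moments give
\begin{equation}\label{osc}
\Q^b\Big(\sup_{r\le q\le s}|X_q-X_r|\ge\delta^{1/8}\ \Big|\ \cF^t_r\Big)
\le C\delta^{3/2}\qquad\text{if }0\le s-r\le\delta\le T,\ \delta>0 .
\end{equation}

\subsection{Proof of Proposition \ref{prop-value}}\label{app-value}

\emph{Step 1: Regularity in space.}
We have $Y^{\theta,k}\ge h(\Theta)\ge-M_0$. Comparison with the deterministic
solution for terminal value and obstacle $M_0$ and driver $M_0+L_0(|y|+|z|)$
gives $Y^{\theta,k}\le C$. Thus $|u^0|\le C$. Since $X$ does not depend on
$\omega$, \eqref{stab} shows that
\begin{equation}\label{space}
|Y^{\theta,k}_t-Y^{\theta',k}_t|+|u^0(\theta)-u^0(\theta')|
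\le C\rho_0(\|\omega-\omega'\|)\qquad\text{if }t=t'.
\end{equation}
In particular $\bar Y^k$ is well defined, and $|\bar Y^k|\le C$ by the same
comparison argument.

\medskip
\emph{Step 2: Dynamic programming.}
Fix the path $w$ of $B^t$ on $[t,s]$. After time $s$, the control $k$ is then a
function $k^w\in\cK^s$ of the Brownian motion $B^t-B^t_s$, which is independent
of $\cF^t_s$. For almost every $w$, equation \eqref{RBSDE} on $[s,T]$ becomes
the one associated with $(\Theta_s(w),k^w)$. By uniqueness,
\begin{equation}\label{flow}
Y^{\theta,k}_s(w)=Y^{\Theta_s(w),k^w}_s\le u^0(\Theta_s(w)).
\end{equation}
Comparison on $[t,s]$ gives $Y^{\theta,k}_t\le\bar Y^k_t$, and so
$u^0(\theta)\le\sup_k\bar Y^k_t$.

Conversely, let $\eps>0$. Partition the separable space of points of $\Lambda$
with time $s$ into countably many Borel sets $A_i$ of diameter at most $\eps$.
Pick a control $k^i\in\cK^s$ that is $\eps$-optimal at some point of $A_i$.
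Given $k\in\cK^t$, let $k'$ equal $k$ before time $s$, and $k^i(B^t-B^t_s)$
from time $s$ on, on the event $\{\Theta_s\in A_i\}$. By the equality in
\eqref{flow} and by \eqref{space},
$Y^{\theta,k'}_s\ge u^0(\Theta_s)-\eps-C\rho_0(\eps)$. Comparison and
\eqref{stab} on $[t,s]$ give
\[
\bar Y^k_t\le Y^{\theta,k'}_t+C(\eps+\rho_0(\eps))
\le u^0(\theta)+C(\eps+\rho_0(\eps)).
\]
Letting $\eps\to0$ proves \eqref{DPP}.

\medskip
\emph{Step 3: Regularity in time.}
Let $\delta:=s-t>0$ and $r\in[t,s]$, and omit the superscript $k$. Write
$F(\Theta,\bar Y,\bar Z,k)=F(\Theta,\bar Y,0,k)+b\cdot\bar Z$ with
$|b|\le L_0$. As $|F(\Theta,\bar Y,0,k)|\le C$, every stopping time $D$ with
values in $[r,s]$ satisfies
\begin{equation}\label{lin}
\Big|\bar Y_r-\E^{\Q^b}\big[\bar Y_D+\bar K_D-\bar K_r\,\big|\,\cF^t_r\big]\Big|
\le C\delta .
\end{equation}
Introduce the $\cF^t_r$-measurable point
$\Theta^*_r:=(s,(\omega\otimes_tX)_{\cdot\wedge r})$ and the error
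\[
\zeta:=1\wedge\rho_0\Big(\delta+\sup_{r\le q\le s}|X_q-X_r|\Big).
\]
By \eqref{space}, the continuity of $h$, the inequality $h\le u^0$ and
boundedness,
\[
|u^0(\Theta_s)-u^0(\Theta^*_r)|\le C\zeta,\qquad
h(\Theta_q)\le u^0(\Theta^*_r)+C\zeta\quad\text{for }q\in[r,s].
\]
To bound $\bar Y_r$ from below, take $D=s$ in \eqref{lin}. To bound it from
above, take $D=\inf\{q\ge r:\bar Y_q=h(\Theta_q)\}\wedge s$, for which
$\bar K_D=\bar K_r$ and $\bar Y_D\in\{h(\Theta_D),u^0(\Theta_s)\}$. With
\eqref{osc}, we obtain
\[
|\bar Y_r-u^0(\Theta^*_r)|\le C\delta+C\,\E^{\Q^b}[\zeta\,|\,\cF^t_r]
\le C\delta+C\rho_0(\delta+\delta^{1/8})=:\tfrac12\rho_1(\delta).
\]
For $r=t$, this estimate and \eqref{DPP} give
$|u^0(t,\omega)-u^0(s,\omega)|\le\frac12\rho_1(s-t)$ for every
$(t,\omega)\in\Lambda$ and $s\ge t$. Together with \eqref{space}, this shows
that $u^0$ is uniformly continuous. It also gives
$|u^0(\Theta_r)-u^0(\Theta^*_r)|\le\frac12\rho_1(\delta)$, and \eqref{close}
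follows because both processes in it are continuous.\qed

\subsection{Proof of Theorem \ref{thm-existence}}\label{app-existence}

Let $t<T$, and let $\varphi$ belong to $\underline\cA^{L_1}u^0(\theta)$ or to
$\overline\cA^{L_1}u^0(\theta)$, with associated time $\ch$. The function
\[
\ell(k):=\partial_t\varphi_t+\tfrac12\sigma(k)^2:\partial_{\omega\omega}\varphi_t
+F\big(\theta,u^0(\theta),\sigma(k)\partial_\omega\varphi_t,k\big),\qquad k\in\cK,
\]
is bounded, and $\sup_\cK\ell=-\cL^\theta\varphi$. For small $\delta>0$, set
\[
s:=t+\delta,\qquad\tau:=\inf\{r\ge t:|B^t_r|\ge\delta^{1/8}\}\wedge s,
\]
so that $\tau\le\ch$. Fix $k\in\cK^t$. From now on $\tau$, $\varphi$ and the
derivatives of $\varphi$ are evaluated along $X$. Choose $b$ with $|b|\le L_0$
such that, on $[t,s]$,
\[
F(\Theta,\bar Y^k,\bar Z^k,k)
=F(\Theta,\bar Y^k,\sigma(k)\partial_\omega\varphi,k)
+b\cdot(\bar Z^k-\sigma(k)\partial_\omega\varphi).
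\]
It\^o's formula for $\bar Y^k-\varphi$ gives
\begin{align*}
\bar Y^k_t-u^0(\theta)=\E^{\Q^b}\Big[&(\bar Y^k-\varphi)_\tau+\bar K^k_\tau\\
&+\int_t^\tau\Big(\partial_t\varphi_r
+\tfrac12\sigma(k_r)^2:\partial_{\omega\omega}\varphi_r
+F(\Theta_r,\bar Y^k_r,\sigma(k_r)\partial_\omega\varphi_r,k_r)\Big)dr\Big].
\end{align*}
On $[t,\tau]$ we have $d_\infty(\Theta_r,\theta)\le\delta+\delta^{1/8}$. Hence
$\bar Y^k_r=u^0(\theta)+o(1)$ by \eqref{close}, and the integrand is
$\ell(k_r)+o(1)$. Here the errors have deterministic bounds that do not depend
on $k$ and vanish as $\delta\to0$. By \eqref{osc}, outside an event of
$\Q^b$-probability at most $C\delta^{3/2}$ we have $\tau=s$, and then
$\bar Y^k_\tau=u^0(\Theta_\tau)$. Therefore, uniformly in $k$,
\begin{equation}\label{expansion}
\bar Y^k_t-u^0(\theta)=\E^{\Q^b}\big[u^0(\Theta_\tau)-\varphi_\tau\big]
+\E^{\Q^b}\big[\bar K^k_\tau\big]
+\E^{\Q^b}\Big[\int_t^{t+\delta}\ell(k_r)\,dr\Big]+o(\delta).
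\end{equation}

\emph{Subsolution property.}
Let $\varphi\in\underline\cA^{L_1}u^0(\theta)$ and $u^0(\theta)>h(\theta)$. The
first term on the right of \eqref{expansion} is nonpositive by \eqref{test},
applied to the law of $X$ under $\Q^b$. For small $\delta$ and every $k$ we
have $\bar Y^k>h(\Theta)$ on $[t,\tau]$, so $\bar K^k_\tau=0$. Taking the
supremum over $k$ and using \eqref{DPP}, we get
$0\le\delta\sup_\cK\ell+o(\delta)$. Hence $\cL^\theta\varphi\le0$.

\medskip
\emph{Supersolution property.}
Let $\varphi\in\overline\cA^{L_1}u^0(\theta)$. The first two terms on the right
of \eqref{expansion} are now nonnegative, and the left side is nonpositive by
\eqref{DPP}. A constant control $k$ gives $\delta\,\ell(k)\le o(\delta)$, so
$\ell\le0$ on $\cK$. Hence $\cL^\theta\varphi\ge0$, and we already know that
$u^0\ge h$.\qed

\end{document}
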